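# A short proof of Popa's index formula for weakly amenable subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa proved that if an extremal subfactor $N\subset M$ has a hypertrace in a Tracial $W^*$-representation with inclusion graph $\Lambda$, then $[M:N]=\|\Lambda\|^2$. We give a short elementary proof. One inequality is a dimension count. The other comes from evaluating the hypertrace on a Cauchy–Schwarz inequality at one Jones projection. The proof uses no Følner projections, Dixmier averaging or entropy, and it shows that the Traciality hypothesis can be dropped.

## 1. The theorem

Let $N\subset M$ be II$_1$ factors with trace $\tau$, trace-preserving expectation $E_N$, and index $d=[M:N]<\infty$. The inclusion is *extremal* if $\tau$ agrees on $N'\cap M$ with the normalized trace $\tau_{N'}$ of $N'$. Irreducible inclusions are extremal. All inclusions below are unital.

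A *$W^*$-representation* of $N\subset M$ [P94, P23] consists of an inclusion of atomic von Neumann algebras
$$\mathcal N=\bigoplus_{i\in I}B(K_i)\ \subset\ \mathcal M=\bigoplus_{j\in J}B(H_j),$$
a conditional expectation $\mathcal E:\mathcal M\to\mathcal N$, and an embedding $M\subset\mathcal M$ such that
$$N\subset\mathcal N,\qquad \mathcal E|_M=E_N,\qquad \operatorname{span}M\mathcal N=\mathcal M .$$
Its *inclusion graph* has $b_{ij}$ edges between $i$ and $j$, where $b_{ij}$ is the multiplicity of $K_i$ in the $\mathcal N$-module $H_j$. We write $\Lambda=(b_{ij})$, and $\|\Lambda\|$ for its norm as an operator $\ell^2(J)\to\ell^2(I)$. The graph need not be connected or countable.

**Theorem.** *Let $N\subset M$ be an extremal inclusion of II$_1$ factors with finite index. Suppose that a $W^*$-representation of it admits either of the following:*

* *(a) a hypertrace, that is, a state $\varphi$ on $\mathcal M$ with $\varphi\circ\mathcal E=\varphi$ and $\varphi(xX)=\varphi(Xx)$ for all $x\in M$, $X\in\mathcal M$;*
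* *(b) a norm one projection $\Phi$ of $\mathcal M$ onto $M$ with $\Phi(\mathcal N)=N$, for instance one commuting with $\mathcal E$.*

*Then $[M:N]=\|\Lambda\|^2$.*

### Previous results

Popa [P23, Theorems 1.1 and 5.4] proved this under the further assumption that the representation is *Tracial*, meaning that $\mathcal E$ preserves a normal semifinite faithful trace on $\mathcal M$. He calls a subfactor *weakly amenable* if it has a Tracial representation satisfying (a). The case of the standard representation belongs to his earlier theory of amenable subfactors [P94].

Popa's is the only earlier proof that I know. It obtains $\|\Lambda\|^2\le d$ from the minimal index of finite-dimensional inclusions. Its proof of $d\le\|\Lambda\|^2$ has four stages.

1. Day's convexity argument, the Powers–Størmer inequality and the Connes–Namioka trick produce Følner projections in a downward extension of the representation.
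2. The relative Dixmier property averages a Jones projection to nearly a scalar in norm. The averaging unitaries are compressed and perturbed to unitaries in a finite-dimensional corner.
3. Estimates from [PP86] bound the Connes–Størmer relative entropy of that corner from below.
4. A theorem of [PP91] bounds this entropy from above by $\log\|\Lambda\|^2$.

### What is new

The proof below uses none of these four stages and no lemma of [P23]. We construct from the graph alone a positive map $T:\mathcal M\to\mathcal N$ and apply the hypertrace to it directly. This removes the Traciality hypothesis. It also gives versions for non-extremal and type III subfactors (Section 4).

The ingredients are classical. For a finite connected graph with Perron–Frobenius vector $v$, the edge weights $v_j/v_i$ used in Lemma 2 are, up to a scalar, those of the minimal expectation [Ha, Te, GL]. See [FI] for minimal expectations with infinite atomic centres. Replacing the Perron–Frobenius vector by a Green function is the usual converse to the Schur test. The positive matrix in Lemma 1 is Choi's [C].

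## 2. Standard facts

We use two basic facts about subfactors.

**(F1)** [PP86, Proposition 1.3] There is a finite family $(m_k)$ in $M$ with
$$x=\sum_k m_kE_N(m_k^*x)\quad(x\in M),\qquad \sum_k m_km_k^*=d\,1 .$$

**(F2)** [J, §3.1], [PP86, Corollary 4.5] There is a projection $e\in M$ with $E_N(e)=d^{-1}1$ such that, if $N\subset M$ is extremal,
$$\tau(ae)=d^{-1}\tau(a)\qquad(a\in N'\cap M).$$

The last identity is the original form of the definition of extremality, and it is trivial when $N'\cap M=\mathbb C$. To derive it from the definition above, use Jones' downward basic construction $M=\langle N,e\rangle$ on $L^2(N)$. Here $e$ projects onto $L^2(P)$ for a subfactor $P\subset N$. For $a\in N'\cap M$, the element $eae\in Pe$ commutes with $P$, so it is a scalar multiple of $e$. The scalar is $\langle a\hat1,\hat1\rangle=\tau_{N'}(a)$. Now take traces.

We also note that **(b) implies (a)**. By Tomiyama's theorem [To], a norm one projection is positive and bimodular over its range. So $\varphi=\tau\circ\Phi$ is a state with $M$ in its centralizer. For $x\in M$ and $Y\in\mathcal N$ we have $\Phi(Y)\in N$, hence
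$$\varphi(xY)=\tau(x\Phi(Y))=\tau(E_N(x)\Phi(Y))=\varphi(\mathcal E(xY)).$$
The products $xY$ span $\mathcal M$, so $\varphi\circ\mathcal E=\varphi$.

## 3. The proof

### A dimension count

**Lemma 1.** *In any $W^*$-representation, the map $D=d\,\mathcal E-\mathrm{id}$ is completely positive on $\mathcal M$, and $\|\Lambda\|^2\le d$.*

*Proof.* Let $m$ be the row $(m_k)$, and let $c(X)$ be the column $(\mathcal E(m_k^*X))_k$. By (F1), the identity $X=m\,c(X)$ holds on $M\mathcal N$, hence on $\mathcal M$. It gives $\mathcal E(X^*Y)=c(X)^*c(Y)$, and therefore
$$D(X^*Y)=c(X)^*\,(d-m^*m)\,c(Y)\qquad(X,Y\in\mathcal M).$$
Since $\|m^*m\|=\|mm^*\|=d$, every matrix $[D(X_s^*X_t)]_{s,t}$ is positive. So $D$ is completely positive.

Let $n=(n_i)$ be a finitely supported vector of nonnegative integers. Each $K_i$ is infinite-dimensional, since $N$ acts unitally on it. We can therefore choose a projection $p\in\mathcal N$ of rank $n_i$ on each $K_i$. Its rank on $H_j$ is $\sum_i n_ib_{ij}$, so
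$$\dim p\mathcal Np=\|n\|_2^2,\qquad \dim p\mathcal Mp=\|\Lambda^tn\|_2^2 .$$

The second dimension is finite. Indeed, let $\operatorname{Tr}$ be the ordinary matrix trace on $p\mathcal Np=\bigoplus_iM_{n_i}(\mathbb C)$. A nonzero projection $f\in p\mathcal Mp$ satisfies $f\le d\,\mathcal E(f)$, so $\operatorname{Tr}\mathcal E(f)\ge\|\mathcal E(f)\|\ge 1/d$. An orthogonal family of such projections thus has at most $d\operatorname{Tr}p$ members.

Now take the trace of $D$ as a linear operator on the vector space $p\mathcal Mp$. Choose an orthonormal basis $(\xi^j_s)_s$ of each $pH_j$, with corresponding matrix units $u^j_{st}$. Since $\mathcal E$ restricts to an idempotent with range $p\mathcal Np$,
$$d\dim p\mathcal Np-\dim p\mathcal Mp=\operatorname{trace}\big(D|_{p\mathcal Mp}\big)=\sum_j\sum_{s,t}\big\langle D(u^j_{st})\,\xi^j_t,\ \xi^j_s\big\rangle\ \ge\ 0 .$$
The inequality holds because $u^j_{st}=(u^j_{1s})^*u^j_{1t}$, so the matrix $[D(u^j_{st})]_{s,t}$ is positive.

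Hence $\|\Lambda^tn\|_2^2\le d\|n\|_2^2$. By scaling and continuity, this holds for all finitely supported nonnegative real vectors. As $\Lambda$ has nonnegative entries, $\|\Lambda\|^2\le d$. ∎

### A positive map built from the graph

**Lemma 2.** *Let $\mathcal N\subset\mathcal M$ be any inclusion of atomic von Neumann algebras, with inclusion matrix $\Lambda$, and let $\|\Lambda\|<r<\infty$. There is a positive $\mathcal N$-bimodular map $T:\mathcal M\to\mathcal N$ such that*
$$T(1)\le r\qquad\text{and}\qquad X\le r\,T(X)\quad\text{for all }X\in\mathcal M_+ .$$

*Proof.* Let $A$ be the adjacency operator of the graph on $\ell^2(I\sqcup J)$. It has integer entries and norm $\|\Lambda\|<r$, so every vertex has finite degree. On each connected component, choose a vertex $o$ and put
$$v=\sum_{k\ge0}r^{-k}A^k\delta_o .$$
This defines a strictly positive function $v$ on the vertices, with $Av\le rv$. Give each edge $\varepsilon$ between $i\in I$ and $j\in J$ the weight $w_\varepsilon=v_j/v_i$. Then $Av\le rv$ says that
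$$\sum_{\varepsilon\text{ at }i}w_\varepsilon\le r\quad(i\in I),\qquad \sum_{\varepsilon\text{ at }j}w_\varepsilon^{-1}\le r\quad(j\in J).\tag{1}$$

By the definition of the graph, $H_j=\bigoplus_{\varepsilon\text{ at }j}K_{i(\varepsilon)}$ as an $\mathcal N$-module, where $i(\varepsilon)$ is the endpoint of $\varepsilon$ in $I$. For $X\in\mathcal M$, let $X_\varepsilon\in B(K_{i(\varepsilon)})$ be its diagonal block at $\varepsilon$. Define
$$T(X)_i=\sum_{\varepsilon\text{ at }i}w_\varepsilon X_\varepsilon\ \in B(K_i).$$
By the first half of (1), $T$ maps $\mathcal M$ into $\mathcal N$ and $T(1)\le r$. It is positive, and it is $\mathcal N$-bimodular because $\mathcal N$ acts block-diagonally.

Let $X\ge0$, and decompose $\xi\in H_j$ as $\xi=\sum_{\varepsilon\text{ at }j}\xi_\varepsilon$. We have $w_\varepsilon X_\varepsilon\le T(X)_{i(\varepsilon)}$. So Cauchy–Schwarz and the second half of (1) give
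$$\langle X\xi,\xi\rangle=\Big\|\sum_{\varepsilon\text{ at }j}X^{1/2}\xi_\varepsilon\Big\|^2\le\Big(\sum_{\varepsilon\text{ at }j}w_\varepsilon^{-1}\Big)\Big(\sum_{\varepsilon\text{ at }j}w_\varepsilon\langle X_\varepsilon\xi_\varepsilon,\xi_\varepsilon\rangle\Big)\le r\,\langle T(X)\xi,\xi\rangle .$$
As $j$ is arbitrary, $X\le rT(X)$. ∎

### Proof of the Theorem

Let $\varphi$ be a hypertrace. By Lemma 1, $\|\Lambda\|^2\le d$. Fix $r>\|\Lambda\|$, take $T$ from Lemma 2, and take $e$ from (F2). We show that
$$\frac1r\ \le\ \varphi(T(e))\ \le\ \frac rd .\tag{2}$$

*The left inequality.* For $Y\in\mathcal N$, the two properties of $\varphi$ give
$$\varphi(eYe)=\varphi(eY)=\varphi(\mathcal E(e)Y)=d^{-1}\varphi(Y).$$
Take $Y=rT(e)-1$. Since $e\le rT(e)$, we have $eYe\ge0$. Hence $\varphi(Y)\ge0$, as required.

*The right inequality.* Put $\psi=\varphi\circ T|_M$. This is a positive functional on $M$ with $\psi(1)\le r$. Since $T$ is $N$-bimodular,
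$$\psi(yx)=\psi(xy)\qquad(x\in M,\ y\in N).\tag{3}$$
In particular $\psi|_N=\psi(1)\tau$, because $N$ has a unique tracial state. For $x\in M_+$, Lemma 1 gives $x\le dE_N(x)$, and so $\psi(x)\le d\,\psi(1)\tau(x)$. Being dominated by a multiple of the trace, $\psi$ has the form $\tau(a\,\cdot)$ with $a\in M_+$. By (3), $a\in N'\cap M$. Now (F2) gives
$$\varphi(T(e))=\tau(ae)=\frac{\tau(a)}d=\frac{\psi(1)}d\le\frac rd .$$

This proves (2), so $d\le r^2$. Letting $r$ decrease to $\|\Lambda\|$ gives $d\le\|\Lambda\|^2$. ∎

## 4. Without extremality

This section is not needed for the Theorem. For factors $N\subset M$ of any type, let $[M:N]_0$ be the infimum of the constants $C$ for which some conditional expectation $F:M\to N$ satisfies $x\le CF(x)$ on $M_+$. This is the minimal index in its Pimsner–Popa form; see [Hi] and [P23, §2.5].

**Proposition.** *Let $\mathcal N\subset\mathcal M$ be atomic, with inclusion matrix $\Lambda$. Let $N\subset M$ be factors with $N\subset\mathcal N$ and $M\subset\mathcal M$. If there is a norm one projection $\Phi$ of $\mathcal M$ onto $M$ with $\Phi(\mathcal N)=N$, then*
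$$[M:N]_0\le\|\Lambda\|^2 .$$

*Proof.* We may assume $\|\Lambda\|<\infty$. Take $r>\|\Lambda\|$ and $T$ as in Lemma 2. The map $S=\Phi\circ T|_M:M\to N$ is positive and $N$-bimodular, and $x\le rS(x)$ on $M_+$. The element $S(1)$ is central in $N$, so it is a scalar $s$ with $1/r\le s\le r$. Then $F=S/s$ is a conditional expectation onto $N$, and $x\le r^2F(x)$ on $M_+$. Let $r$ decrease to $\|\Lambda\|$. ∎

No commuting square or non-degeneracy condition is needed here. Together with Lemma 1, the Proposition shows that
$$[M:N]_0\le\|\Lambda\|^2\le[M:N]$$
for every finite-index II$_1$ subfactor and every representation of it satisfying (b).

Finally, consider a finite-index inclusion of type III factors, with representations defined using the minimal expectation in place of $E_N$, as in [P23, §6.4]. That expectation has a basis as in (F1) with $d=[M:N]_0$ (see [K] and [P95, Theorem 1.1.6]). The proof of Lemma 1 then applies unchanged. Hence (b) implies $\|\Lambda\|^2=[M:N]_0$ in this setting too.

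## References

[C] M.-D. Choi, *Completely positive linear maps on complex matrices*, Linear Algebra Appl. 10 (1975), 285–290.

[FI] F. Fidaleo and T. Isola, *Minimal expectations for inclusions with atomic centres*, Internat. J. Math. 7 (1996), 307–327.

[GL] L. Giorgetti and R. Longo, *Minimal index and dimension for 2-$C^*$-categories with finite-dimensional centers*, Comm. Math. Phys. 370 (2019), 719–757; arXiv:1805.09234.

[Ha] J.-F. Havet, *Espérance conditionnelle minimale*, J. Operator Theory 24 (1990), 33–55.

[Hi] F. Hiai, *Minimizing indices of conditional expectations onto a subfactor*, Publ. RIMS 24 (1988), 673–678.

[J] V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983), 1–25.

[K] H. Kosaki, *Extension of Jones' theory on index to arbitrary factors*, J. Funct. Anal. 66 (1986), 123–140.

[PP86] M. Pimsner and S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. (4) 19 (1986), 57–106.

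[PP91] M. Pimsner and S. Popa, *Finite dimensional approximation of pairs of algebras and obstructions for the index*, J. Funct. Anal. 98 (1991), 270–291.

[P94] S. Popa, *Classification of amenable subfactors of type II*, Acta Math. 172 (1994), 163–255.

[P95] S. Popa, *Classification of subfactors and their endomorphisms*, CBMS Regional Conference Series in Mathematics 86, Amer. Math. Soc., 1995.

[P23] S. Popa, *$W^*$-representations of subfactors and restrictions on the Jones index*, Enseign. Math. (2) 69 (2023), 149–215; arXiv:2112.15148. Numbering follows the arXiv version.

[Te] T. Teruya, *Index for von Neumann algebras with finite dimensional centers*, Publ. RIMS 28 (1992), 437–453.

[To] J. Tomiyama, *On the projection of norm one in $W^*$-algebras*, Proc. Japan Acad. 33 (1957), 608–612.
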